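\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Short Proofs of Entropy Stability on the Torus and of Braid Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grunder showed that there are Hamiltonian diffeomorphisms of the two-torus arbitrarily far, in the Hofer metric, from all those of topological entropy at most $\alpha$. He deduced this from a quantitative braid stability theorem. We give short and mutually independent proofs of both results. The proof of the entropy theorem uses neither Floer theory nor braids. It rests on the Brouwer degree and Yomdin's inequality, and for an explicit sequence of maps it determines the distance up to an additive constant. The proof of braid stability uses a single one-parameter family of Floer equations.
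\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\omega)$ be a closed symplectic surface. A Hamiltonian $H:S^1\times S\to\R$ has a vector field given by $\omega(X_{H_t},\cdot)=-dH_t$, a flow $\phi_H^t$, and a set $\mathcal P(H)$ of one-periodic orbits, contractible or not. The Hofer metric on $\Ham(S,\omega)$ is
\[
\dH(\phi,\psi)=\inf_{\phi_H^1=\phi,\ \phi_G^1=\psi}E(H-G),\qquad
E(H)=\int_0^1(\max H_t-\min H_t)\,dt .
\]
We reprove Theorems A and B of Grunder \cite{Gru26}, which describe what survives a perturbation that is large in this metric.

\subsection{High Entropy under Large Perturbations}
Write $\Ent_{\le\alpha}(T^2,\omega)$ for the set of $\psi\in\Ham(T^2,\omega)$ with $\htop(\psi)\le\alpha$. By Moser's theorem, and because rescaling $\omega$ only rescales $\dH$, we may take $T^2=\R^2/\Z^2$ and $\omega=dx\wedge dy$. Put $h(t)=\sin^2(\pi t)$. Let the \emph{eggbeater} $\phi_k$ be the time-one map of $kh(y)$ followed by that of $kh(x)$. It lifts to
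\begin{equation}\label{eq:egg}
\tilde\phi_k(x,y)=(X,Y),\qquad X=x-kh'(y),\quad Y=y+kh'(X).
\end{equation}

\begin{thmA}\label{thm:A}
For all $\alpha\ge0$ and $k\ge1$,
\[
k-1-\tfrac14e^{\alpha}\ \le\ \dH\big(\Ent_{\le\alpha}(T^2,\omega),\phi_k\big)\ \le\ k .
\]
In particular, this distance tends to infinity with $k$.
\end{thmA}

The last sentence is \cite[Theorem A]{Gru26}. The corresponding statement is due to Chor and Meiwes \cite{CM23} in genus at least two, and to Polterovich and Shelukhin \cite[\S8.2]{PS26} on the sphere. Persistent non-contractible fixed points of eggbeaters were used to bound the distance to autonomous maps in \cite{PS16}, and on the torus by Khanevsky \cite{Kha22}. Grunder chose to work with contractible orbits only. The statement does not require this, and we return to non-contractible ones.

\subsection{Quantitative Braid Stability}
Let $H$ be non-degenerate. The graphs of the orbits in $x=\{x_1,\dots,x_k\}\subset\mathcal P(H)$ form a closed braid in $S^1\times S$. It is \emph{framed} by labelling each strand with its Conley--Zehnder index, taken in $\Z_4$ on the sphere and in $\Z$ otherwise. (A trivialization is fixed along one reference loop in each free homotopy class.)

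Let $J=(J_t)$ be compatible almost complex structures with $(H,J)$ regular. An \emph{$(H,J)$-cylinder} is a solution $u:\R\times S^1\to S$ of
\[
\partial_su+J_t(\partial_tu-X_{H_t}(u))=0
\]
with finite energy $E(u)=\iint|\partial_su|^2$. A \emph{Floer isotopy} is a $k$-tuple of such cylinders with pairwise disjoint graphs and with pairwise distinct limits at each end. Following \cite{Gru26}, consider three infima, with $\inf\emptyset=\infty$:
\begin{itemize}
\item $\mathcal E$ is the infimum of $\sum_iE(u_i)$ over Floer isotopies which have one end at $x$ and in which the largest index of a cylinder is $1$;
\item $\mathcal E^{\rm int}$ is the infimum of $E(u)$ over cylinders of index $1$ between two orbits of $x$;
\item $\mathcal E^2$ is the infimum of $\max\{E(u),E(u')\}$ over pairs of cylinders of index $1$ which run from two distinct orbits of $x$ to a common orbit, or from a common orbit to two distinct orbits of $x$.
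\end{itemize}
The \emph{stability radius} is $\mathcal S(H,x)=\frac1k\sup_J\min\{\mathcal E,\mathcal E^{\rm int},\mathcal E^2\}$.

\begin{thmA}\label{thm:B}
If $G$ is non-degenerate and $E(H-G)<\mathcal S(H,x)$, then some $k$ orbits of $G$ form a framed braid isotopic to the framed braid of $x$.
\end{thmA}

This is \cite[Theorem B]{Gru26}. Braid stability goes back to Alves and Meiwes \cite{AM24}. It was extended to periodic points by Hutchings \cite{Hu25} and to a spectral distance in \cite{AMS26}. We do not discuss braided Floer homology, the remaining subject of \cite{Gru26}.

\subsection{Elements of the proofs}

\subsubsection{A Deep Well}
The generating function $kh(X)+kh(y)$ of $\phi_k$ has a well of depth $k$. A perturbation of Hofer size $r$ adds a term of oscillation about $r$ to a finite-dimensional action function. So a critical point survives, even after the well is tilted by a linear function. The tilt prescribes the rotation vector of the resulting fixed point. The action function comes from Chaperon's version \cite{Cha84} of the Conley--Zehnder argument \cite{CZ83}, and the critical point is found by linking, as in \cite{Ra86}.

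\subsubsection{A Shortest Curve}
Rotation vectors in several directions force entropy. This was discovered by Llibre and MacKay \cite{LM91} and made quantitative by Kwapisz \cite{Kw93}. We prove the estimate we need directly. By the familiar device of an adapted metric, Yomdin's inequality gives a notion of length which $\psi$ stretches by a factor of about $e^{\htop(\psi)}$ at most. The image of a shortest essential curve is then too short to travel far.

Together these two steps replace the entire proof of Theorem~\ref{thm:A} in \cite{Gru26}. That proof uses braid stability, a classification of orbits with their indices and actions, dilatation bounds for point-pushing maps, and semicontinuity of entropy.

\subsubsection{One Parameter}
For Theorem~\ref{thm:B} we keep the geometric ideas of \cite{Gru26}: positivity of intersections as in \cite{AM24}, the three energy thresholds, and the cancellation by swapping, which also occurs in \cite{Hu25}. We simplify two things. First, all strands share one homotopy parameter, and we show that a product of ordinary Floer counts is locally constant in it. This removes the hypercubes and the counting of their corners. Second, the swapping lemma is proved by a half turn, with no linking numbers and no asymptotic analysis of Floer cylinders.

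\subsection*{Organization of the paper}
Section~\ref{sec:int} treats intersection numbers, and Section~\ref{sec:braid} proves Theorem~\ref{thm:B}. Section~\ref{sec:entropy} contains the whole proof of Theorem~\ref{thm:A} and can be read on its own.

\section{Some Preparation: Intersections}\label{sec:int}

We regard cylinders as maps $[-1,1]\times S^1\to S$, compactifying $\R$ in the case of Floer cylinders. Concatenation is denoted by $\#$ and is applied to tuples entry by entry. A cylinder is \emph{stationary} if it does not depend on $s$. A tuple of loops is \emph{separated} if its members are pairwise distinct at every time $t$. Distinct orbits of one Hamiltonian are separated.

Let $w=(w_1,\dots,w_k)$ be a tuple of cylinders with both ends separated. Let $\iota(w)$ be the sum, over $i<j$, of the algebraic intersection numbers of the graphs of $w_i$ and $w_j$ in $[-1,1]\times S^1\times S$. It has the following standard properties.
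\begin{itemize}
\item[(I1)] It is unchanged by reordering and by homotopies relative to the ends.
\item[(I2)] If the loops where $u$ meets $v$ are separated, then $\iota(u\#v)=\iota(u)+\iota(v)$.
\item[(I3)] If all $w_i$ solve the same, possibly $s$-dependent, Floer equation, then $\iota(w)\ge0$, with equality only if the graphs are pairwise disjoint.
\end{itemize}
The last property is positivity of intersections \cite[Appendix E]{MS04}. It applies because the graphs are holomorphic for Gromov's almost complex structure on $\R\times S^1\times S$.

\begin{lemma}[Swapping]\label{lem:swap}
Let $u\#v$ have separated ends, and let $y_i$ be the loop where $u_i$ meets $v_i$. Suppose that $y_i=y_j$, and let $v'$ be $v$ with $v_i$ and $v_j$ exchanged. Then $\iota(u\#v')=\iota(u\#v)$.
\end{lemma}

\begin{proof}
Say $y_1=y_2=y$. By moving $y_3,\dots,y_k$ slightly, together with the adjacent cylinders, we may assume that $y,y_3,\dots,y_k$ are separated. Choose a unit vector field $\nu$ along $y$. For small $\delta>0$ put $y^\theta(t)=\exp_{y(t)}(\delta e^{i\theta}\nu(t))$, where $e^{i\theta}$ denotes rotation of the oriented tangent plane. Add radial collars so that $u_1,v_1$ meet at $y^0$ and $u_2,v_2$ meet at $y^\pi$. The new tuples $\bar u,\bar v$ meet in separated loops, so $\iota(u\#v)=\iota(\bar u)+\iota(\bar v)$.

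Let $r$ consist of the two cylinders $\theta\mapsto y^\theta$ and $\theta\mapsto y^{\theta+\pi}$, $0\le\theta\le\pi$, and of the stationary cylinders at $y_3,\dots,y_k$. Their graphs are disjoint. Shrinking $\delta$ to $0$ gives a homotopy from $\bar u\#r\#\bar v'$ to $u\#v'$. Hence $\iota(u\#v')=\iota(\bar u)+0+\iota(\bar v')$, and $\iota(\bar v')=\iota(\bar v)$ by (I1).
\end{proof}

\section{Braid Stability and Counts of Continuation Cylinders}\label{sec:braid}

In this section we prove Theorem~\ref{thm:B}. Choose $J$, with $(H,J)$ regular, and a number $\kappa$ such that
\begin{equation}\label{eq:kappa}
E(H-G)<\kappa,\qquad k\kappa<\min\{\mathcal E,\mathcal E^{\rm int},\mathcal E^2\}.
\end{equation}

\subsection{The Continuation Data}
For a cylinder $w$ from an orbit $z_-$ of $H_-$ to an orbit $z_+$ of $H_+$, the \emph{action drop} is
\[
a(w)=\int w^*\omega+\int_0^1\big(H_-(t,z_-(t))-H_+(t,z_+(t))\big)\,dt .
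\]
Like the index, it is additive and depends only on the homotopy class of $w$ relative to the ends. For continuation data $\Gamma$ with Hamiltonian $F$, put $E^+(\Gamma)=\iint\max_S\partial_sF\,dt\,ds$. The usual energy identity gives
\[
0\le E(u)\le a(u)+E^+(\Gamma)
\]
for every $\Gamma$-cylinder $u$, and $E(u)=a(u)$ for every $(H,J)$-cylinder.

The monotone interpolations from $H$ to $G$ and from $G$ to $H$ have values of $E^+$ which add up to $E(H-G)$. A small perturbation therefore gives regular data $\Gamma'$ from $(H,J)$ to a regular pair $(G,J_G)$, and $\Gamma''$ back, with $E^+(\Gamma')+E^+(\Gamma'')<\kappa$. Let $\Gamma_1$ be their concatenation along a long neck, and let $\Gamma_0$ be the constant data $(H,J)$. Join $\Gamma_0$ to $\Gamma_1$ by a path whose Hamiltonian is affine in the parameter, and perturb it slightly to a generic path $(\Gamma_\rho)_{\rho\in[0,1]}$ with the same endpoints. Then $E^+(\Gamma_\rho)<\kappa$, so every $\Gamma_\rho$-cylinder has action drop at least $-\kappa$.

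From now on a \emph{class} is a homotopy class $w$ of cylinders between two orbits of $H$, with index $0$ and $a(w)\le k\kappa$. A \emph{$\rho$-trajectory} in $w$ is a concatenation $p\#m\#q\in w$ in which $m$ is a $\Gamma_\rho$-cylinder and each of $p,q$ is an $(H,J)$-cylinder that is stationary or has index $1$. It is \emph{broken} unless $p$ and $q$ are both stationary.

We use the compactness and gluing theorems behind the invariance of ordinary Floer homology in the following form; see \cite[Chapter 11]{AD14}, \cite{Sa99} and \cite{HS95}.
\begin{itemize}
\item[(F1)] Only finitely many classes contain a $\rho$-trajectory for some $\rho$. The set of $\rho$ for which a given class contains a $\rho$-trajectory is closed. The set of $\rho$ for which it contains a broken one is finite.
\item[(F2)] There is a dense set of \emph{regular} $\rho$, including $0$ and $1$, for which each class $w$ contains finitely many $\Gamma_\rho$-cylinders. Their number $n_\rho(w)\in\Z_2$ is the same at two regular values unless $w$ contains a broken trajectory for some parameter between them. Moreover, $n_0(w)=1$ exactly when $w$ is the class of a stationary cylinder.
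\item[(F3)] For a long enough neck, the $\Gamma_1$-cylinders in $w$ correspond bijectively to the pairs $(u,v)$ of a $\Gamma'$-cylinder and a $\Gamma''$-cylinder, both of index $0$, with $u\#v\in w$.
\end{itemize}
These facts hold on every closed surface and for non-contractible orbits, since the bound on $a(w)$ bounds the energy. No other limit configurations occur: a generic path has no cylinders of index below $-1$, a non-stationary $(H,J)$-cylinder has index at least $1$, and a sphere bubble would contribute at least $4$.

\subsection{Balanced Tuples}
Call a tuple of classes $w=(w_1,\dots,w_k)$ \emph{balanced} if $w_i$ runs from $x_i$ to $x_{\sigma(i)}$ for some permutation $\sigma$, and
\[
\sum_ia(w_i)=0,\qquad \iota(w)=0 .
\]

\begin{lemma}\label{lem:nobreak}
Let $w$ be balanced, and suppose that for one value of $\rho$ every $w_i$ contains a $\rho$-trajectory $p_i\#m_i\#q_i$. Then none of these trajectories is broken.
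\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:energy}
\sum_i\big(E(p_i)+E(q_i)\big)=-\sum_ia(m_i)\le k\kappa<\min\{\mathcal E,\mathcal E^{\rm int},\mathcal E^2\}.
\end{equation}
Suppose that $p_i$ and $p_j$ end at the same orbit, where $i\ne j$. They are not both stationary, since $x_i\ne x_j$. If exactly one is stationary, the other has energy at least $\mathcal E^{\rm int}$. If neither is, one of them has energy at least $\mathcal E^2$. Both cases contradict \eqref{eq:energy}. So the $p_i$ end at distinct orbits, and in the same way the $q_i$ start at distinct orbits.

Now (I2) gives $\iota(p)+\iota(m)+\iota(q)=0$. By (I3), $p$ and $q$ are Floer isotopies, and each has one end at $x$. If either contained a cylinder of index $1$, its total energy would be at least $\mathcal E$, again contradicting \eqref{eq:energy}.
\end{proof}

\begin{prop}\label{prop:const}
For balanced $w$, the product $N_\rho(w)=\prod_in_\rho(w_i)$ satisfies $N_1(w)=N_0(w)$.
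\end{prop}

\begin{proof}
It suffices to show that $N_\rho(w)$ is constant on the regular values near any given $\rho_*\in[0,1]$. If some $w_i$ contains no $\rho_*$-trajectory, then $N_\rho(w)=0$ near $\rho_*$ by (F1). Otherwise Lemma~\ref{lem:nobreak} shows that no $w_i$ contains a broken $\rho_*$-trajectory. By (F1) and (F2), every factor $n_\rho(w_i)$ is then constant near $\rho_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathcal T$ be the set of pairs $(u,v)$, where $u$ is a $k$-tuple of $\Gamma'$-cylinders and $v$ is a $k$-tuple of $\Gamma''$-cylinders, all of index $0$, such that $u\#v$ is defined and represents a balanced tuple. This set is finite. By (F3), Proposition~\ref{prop:const} and (F2),
\[
|\mathcal T|\equiv\sum_{w\text{ balanced}}N_1(w)=\sum_{w\text{ balanced}}N_0(w)=1\pmod 2,
\]
since only the stationary tuple contributes to the last sum.

For $(u,v)\in\mathcal T$ let $y_i\in\mathcal P(G)$ be the orbit where $u_i$ meets $v_i$. If the $y_i$ are not distinct, take the lexicographically first pair $i<j$ with $y_i=y_j$ and exchange $v_i$ with $v_j$. This preserves $\iota$, by Lemma~\ref{lem:swap}, and it preserves the total action drop. Each concatenation still has action drop at least $-\kappa$, hence at most $k\kappa$. So the new pair lies in $\mathcal T$. The operation is an involution, as it does not change the $y_i$. It has no fixed point, as $v_i$ and $v_j$ end at different orbits.

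Since $|\mathcal T|$ is odd, some $(u,v)\in\mathcal T$ has distinct $y_1,\dots,y_k$. Then $\iota(u)+\iota(v)=0$ by (I2), so the graphs of the $u_i$ are disjoint by (I3). Their slices form an isotopy from the braid of $x$ to the braid of $\{y_1,\dots,y_k\}$. It respects the framings because each $u_i$ has index $0$.
\end{proof}

\section{Rotation Vectors and Entropy of Eggbeaters on $T^2$}\label{sec:entropy}

In this section we prove Theorem~\ref{thm:A}. Let $\psi$ be a smooth diffeomorphism of $T^2$ homotopic to the identity, and let $f:\R^2\to\R^2$ be a lift. It commutes with integer translations. We say that $f$ \emph{realizes} $v\in\Z^2$ if $f(z)=z+v$ for some $z$. There are two steps.
\begin{enumerate}
\item If $f$ realizes long vectors along both axes, then $\psi$ has large entropy.
\item Every map in a large Hofer ball about $\phi_k$ has such a lift.
\end{enumerate}

\subsection{Entropy from a Shortest Curve}
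We use Yomdin's inequality \cite{Yo87}: for a $C^\infty$ map $\psi$ of a closed Riemannian manifold and a $C^\infty$ path $c$ defined on $[0,1]$,
\[
\limsup_{n\to\infty}\tfrac1n\log\len(\psi^n\circ c)\le\htop(\psi).
\]

\begin{prop}\label{prop:entropy}
Let $N$ be a positive integer. If $f$ realizes the four vectors $(\pm N,0)$ and $(0,\pm N)$, then $2N\le e^{\htop(\psi)}+2$.
\end{prop}

\begin{proof}
Fix $\lambda>e^{\htop(\psi)}$. For a continuous path $c$ in $T^2$ put
\[
L(c)=\sum_{n\ge0}\lambda^{-n}\len(\psi^n\circ c)\in[0,\infty],
\]
where $\len$ is Euclidean length. Like length, $L$ is independent of the parametrization, additive under concatenation, and lower semicontinuous under uniform convergence. Moreover,
\[
L(c)\ge\len(c),\qquad L(\psi\circ c)\le\lambda L(c).
\]

Let $m\ge1$ be the infimum of $L$ over non-contractible loops. It is finite, by Yomdin's inequality applied to a horizontal circle. A minimizing sequence has bounded length, so the Arzel\`a--Ascoli theorem gives a minimizer $\gamma$, which we parametrize by arc length. It is simple. Otherwise it would split into two loops of positive length, and one of them would be non-contractible with $L<m$.

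The homology class $w\in\Z^2$ of $\gamma$ is therefore primitive. Consider the cylinder $C=\R^2/\Z w$, and measure paths in $C$ by projecting them to $T^2$. The deck group of $C\to T^2$ has a generator $\tau$ such that $v\in\Z^2$ acts as $\tau^{\det(w,v)}$. The lifts $\gamma_j=\tau^j\gamma_0$ of $\gamma$ cut $C$ into a chain of compact annuli $A_j$, where $A_j$ is bounded by $\gamma_j$ and $\gamma_{j+1}$.

\smallskip
\noindent\underline{Observation:} Every path $c$ from $\gamma_j$ to $\gamma_{j+1}$ has $L(c)\ge m/2$.

Indeed, close up the projection of $c$ by an arc of $\gamma$ with $L\le m/2$. The resulting loop lifts to a path from $\gamma_j$ to $\gamma_{j+1}$, so it is non-contractible. Hence $m\le L(c)+m/2$.
\smallskip

Let $\bar f:C\to C$ be induced by $f$; it commutes with $\tau$. The loop $\bar f(\gamma_0)$ has $L\le\lambda m$. If it meets $\gamma_i$ and $\gamma_j$ with $i<j$, then it crosses each of $A_i,\dots,A_{j-1}$ twice, and the observation gives $j-i\le\lambda$. So $\bar f(\gamma_0)$ lies strictly between two curves $\gamma_a$ and $\gamma_b$ with $0<b-a\le\lambda+2$.

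Consequently both boundary curves of the compact set $\bar f(A_0)$ lie strictly between $\gamma_a$ and $\gamma_{b+1}$. The two closed half-cylinders beyond $\gamma_a$ and $\gamma_{b+1}$ are connected and non-compact, and they miss this boundary. Hence they miss $\bar f(A_0)$.

If $f$ realizes $v$, then some point of $A_0$ is mapped by $\bar f$ into $A_{\det(w,v)}$. Thus $a\le\det(w,v)\le b$. Since $w\ne0$, one of our four vectors has $\det(w,v)\ge N$, and its negative has $\det(w,-v)\le-N$. Therefore $2N\le b-a\le\lambda+2$. Now let $\lambda$ decrease to $e^{\htop(\psi)}$.
\end{proof}

\subsection{Fixed Points from a Deep Well}
Let $D=[-\frac12,\frac12]^2$.

\begin{lemma}\label{lem:well}
Let $W$ and $R$ be smooth functions, and put
\[
\mathcal A(q,\xi,\eta)=W(q)+\xi\cdot\eta+R(q,\xi,\eta),\qquad (q,\xi,\eta)\in\R^2\times\R^n\times\R^n .
\]
Suppose that $\nabla W$ and $R$ are $\Z^2$-periodic in $q$, that $R$ and $\nabla R$ are bounded, and that
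\[
\min_{\partial D}W-W(0)>\sup R-\inf R .
\]
Then $\mathcal A$ has a critical point.
\end{lemma}

\begin{proof}
Suppose not. The function $|\nabla\mathcal A|$ is periodic in $q$ and tends to infinity with $|(\xi,\eta)|$, uniformly in $q$. It is therefore bounded away from zero. So the vector field $-\nabla\mathcal A/|\nabla\mathcal A|^2$ is bounded, and its flow $g_t$ is complete and satisfies $\mathcal A\circ g_t=\mathcal A-t$.

Let $V_\pm=\{\eta=\pm\xi\}\subset\R^{2n}$, so that $\pm\,\xi\cdot\eta\ge0$ on $V_\pm$. The sets
\[
P_t=g_t(\{0\}\times V_-),\qquad Z=D\times V_+
\]
have complementary dimensions. On $P_t$ we have $\mathcal A\le W(0)+\sup R-t$, whereas on $\partial Z=\partial D\times V_+$ we have $\mathcal A\ge\min_{\partial D}W+\inf R$. Thus $P_t$ misses $\partial Z$ for all $t\ge0$. Since $\mathcal A$ is bounded below on $Z$, there is also a time $T$ at which $P_T$ misses $Z$.

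For $t\in[0,T]$ the flow moves points by a bounded distance, so the intersections $P_t\cap Z$ stay in a compact set. By homotopy invariance of the Brouwer degree, the intersection number of $P_t$ with $Z$ is independent of $t\in[0,T]$. It is $\pm1$ at $t=0$ and $0$ at $t=T$, a contradiction.
\end{proof}

\begin{prop}\label{prop:fixed}
If $\dH(\psi,\phi_k)<r$, then $\psi$ has a lift which realizes every $v\in\Z^2$ with $|v_1|+|v_2|\le2(k-r)$.
\end{prop}

\begin{proof}
By bi-invariance of the Hofer metric, $\psi=\phi_K^1\circ\phi_k$ for a Hamiltonian $K$ with $E(K)<r$. Regard $K$ as a periodic Hamiltonian on $\R^2$, let $\theta$ be its time-one map there, and take the lift $f=\theta\circ\tilde\phi_k$. Given $v$ as in the statement and a large integer $n$, put
\[
F_0(x,y)=kh(x)+kh(y)+v_1y-v_2x,\qquad F_j=\tfrac1nK_{j/n}\quad(1\le j\le n).
\]
For points $z_j=(x_j,y_j)\in\R^2$, indexed by $j$ modulo $n+1$, define
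\[
\mathcal A=\sum_{j=0}^n\Big(y_j(x_{j+1}-x_j)+F_j(x_{j+1},y_j)\Big).
\]
Use the linear coordinates $q=(x_1,y_0)$, $\xi_j=x_{j+1}-x_j$ and $\eta_j=y_j-y_0$, where $1\le j\le n$. Since $\sum_{j=0}^n(x_{j+1}-x_j)=0$, we get
\[
\mathcal A=F_0(q)+\xi\cdot\eta+R,\qquad R=\sum_{j=1}^nF_j\big(q+(\xi_1+\dots+\xi_j,\eta_j)\big).
\]
The quantity $\sup R-\inf R$ is at most a Riemann sum for $E(K)$, so it is less than $r$ for large $n$. On the other hand $F_0(0)=0$, and on $\partial D$ we have $F_0\ge k-\frac12(|v_1|+|v_2|)\ge r$. By Lemma~\ref{lem:well}, $\mathcal A$ has a critical point.

At a critical point, for every $j$,
\[
x_{j+1}=x_j-\partial_2F_j(x_{j+1},y_j),\qquad y_{j+1}=y_j+\partial_1F_j(x_{j+1},y_j).
\]
For $j=0$ this says that $z_1=\tilde\phi_k(z_0)-v$, by \eqref{eq:egg} and the periodicity of $h$. For $1\le j\le n$ it says that
\[
z_{j+1}=z_j+\tfrac1nX_{K_{j/n}}(x_{j+1},y_j)=z_j+\tfrac1nX_{K_{j/n}}(z_j)+O(n^{-2}).
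\]
This is Euler's method for the flow of $K$, and its standard error estimate gives
\[
z_0=z_{n+1}=\theta(z_1)+O(1/n)=f(z_0)-v+O(1/n).
\]
The constants depend only on $K$, whose derivatives are bounded. Letting $n\to\infty$, we see that the continuous periodic function $z\mapsto|f(z)-z-v|$ has infimum $0$. It therefore has a zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Let $\psi\in\Ent_{\le\alpha}(T^2,\omega)$, and let $N$ be the least integer with $2N>e^\alpha+2$. Then $N\le\frac12e^\alpha+2$. By Proposition~\ref{prop:entropy}, no lift of $\psi$ realizes all of $(\pm N,0)$ and $(0,\pm N)$. Proposition~\ref{prop:fixed}, with $r=k-N/2$, therefore gives
\[
\dH(\psi,\phi_k)\ge k-\tfrac12N\ge k-1-\tfrac14e^\alpha .
\]
For the upper bound, consider the time-one map of $kh(y)$. It has zero entropy, because the derivatives of its iterates grow linearly. Its distance from $\phi_k$ is at most $E(kh(x))=k$. \qed

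\end{document}
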